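\documentclass[pra,letterpaper,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Optimal robustness and noise floor of frictionless cooling strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frictionless cooling lowers the frequency of a harmonic trap from $\omega_0$ to $\omega_{\mathrm f}$ without exciting the atoms, unless the trap stiffness fluctuates. We determine exactly the least sensitivity to such fluctuations over all trajectories and durations. For relative white noise of intensity $D$, and $\omega_0/\omega_{\mathrm f}$ above a threshold close to 1.409, every frictionless strategy ends with a fractional excess energy larger than $D(\omega_0+\omega_{\mathrm f})/\pi$. The bound holds at any noise strength and its constant is optimal. We give in closed form the least sensitive trajectory for each maximum size of the cloud, and find that it never involves antitrapping. We also derive a sum rule for sinusoidal modulation, show that the floor is approached as the power $-3/5$ of the allowed time, and extend the weak-noise optimum to strategies that are not frictionless.
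\end{abstract}

\maketitle

\section{Introduction}

Shortcuts to adiabaticity bring a quantum system quickly to a state that would otherwise require a slow change of its Hamiltonian \cite{RMP}. One of the earliest examples is frictionless cooling, in which a harmonic trap is opened along a trajectory designed from the Ermakov equation \cite{Chen}. It has been demonstrated with thermal and condensed gases \cite{Schaff}, and frictionless expansions also serve as strokes of the quantum Otto refrigerator \cite{Salamon}. Infinitely many trajectories connect two given traps, and this freedom has been used to reduce the duration \cite{Salamon,SRL} and the transient energy \cite{Cui}.

The effect of noise was examined by Choi, Onofrio, and Sundaram \cite{COS}. They simulated a family of Ermakov trajectories with random and sinusoidal relative errors in the squared frequency, and monitored the uncertainty product and the fidelity. They found a weak response to broadband noise, which increased for a fast trajectory containing an antitrapping stage. Torrontegui and Kosloff \cite{TK} treated white noise of the same kind analytically, for trajectories with constant $\dot\omega/\omega^2$. Stefanatos \cite{Stefanatos} improved on those by numerical optimal control, with $\omega_0/\omega_{\mathrm f}=3$ and a bounded frequency, and asked what would be gained by allowing antitrapping. Later work has used parametrized trajectories to mitigate stiffness noise of constant strength \cite{Levy} and systematic errors \cite{Whitty}. Optimal noise sensitivities have been derived for population inversion \cite{Ruschhaupt} and for transport in a trap of fixed frequency \cite{Lu}. For expansions, where the auxiliary equation is nonlinear, we know of no exact optimum.

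Here we solve this problem. The main result is that the least sensitivity to white noise, over all frictionless trajectories, is given by the elementary expression in Eq.~(\ref{main}). The proof takes the inverse width of the cloud as coordinate and the Lewis--Riesenfeld phase \cite{Lewis} as time. This is Binet's substitution from central-force mechanics, which applies because the Ermakov equation describes the radial motion of a planar oscillator \cite{Eliezer}. Our observation is that it also makes the noise sensitivity a quadratic functional. The floor then arises from the requirement that the inverse width stay positive.

Section II expresses the final energy and the uncertainty product through a single sensitivity functional. In Section III we minimize it, and then treat sinusoidal modulation, finite cooling times, and arbitrary control strategies. Section IV compares the optimum with trajectories in current use. All results are analytical, and the numbers quoted are evaluations of the formulas given.

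\section{Noise-induced heating in frictionless cooling}

During $0<t<t_{\mathrm f}$ an atom of mass $m$ evolves under
\begin{equation}
\hat H=\frac{\hat p^2}{2m}+\frac m2\,u(t)\,[1+\xi(t)]\,\hat q^2 .
\label{H}
\end{equation}
A strategy is a duration $t_{\mathrm f}$ together with a bounded, piecewise continuous function $u=\omega^2$, fixed in advance. Negative values and jumps are allowed. The initial and final traps have frequencies $\omega_0>\omega_{\mathrm f}>0$. The initial state is any mixture of eigenstates of the initial trap with finite energy $E_0$.

The noise is Gaussian, with zero mean and $\overline{\xi(t)\xi(t')}=D\delta(t-t')$. This is the limit of relative errors of standard deviation $\beta$ renewed at short intervals $\delta t$, with $D=\beta^2\delta t$. It is also the amplitude noise of Refs.~\cite{TK,Stefanatos}, with $D=2\gamma_a$. Averaging adds the term $-(D/2\hbar^2)[\hat V,[\hat V,\hat\rho]]$ to the von Neumann equation, where $\hat V=mu\hat q^2/2$. The first moments vanish, and the scaled second moments
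\[
X=\frac{m\omega_0\langle\hat q^2\rangle}{E_0},\quad
C=\frac{\omega_0\langle\hat q\hat p+\hat p\hat q\rangle}{2E_0},\quad
P=\frac{\omega_0\langle\hat p^2\rangle}{mE_0}
\]
obey the exact equations \cite{Stefanatos}
\begin{equation}
\dot X=2C,\quad \dot C=P-uX,\quad \dot P=-2uC+Du^2X,
\label{moments}
\end{equation}
starting from $(X,C,P)=(1/\omega_0,0,\omega_0)$.

We use two figures of merit, both evaluated at $t_{\mathrm f}$:
\begin{equation}
Q=\frac{P+\omega_{\mathrm f}^2X}{2\omega_{\mathrm f}},\qquad \Pi=XP .
\end{equation}
The first is the final energy in units of its adiabatic value $E_0\omega_{\mathrm f}/\omega_0$. The second is the variance product $\sigma_x^2\sigma_p^2$ of the averaged state, in units of its initial value. The inequality of arithmetic and geometric means gives $\Pi\le Q^2$.

Without noise the width of the cloud scales by the factor $b(t)>0$ that solves the Ermakov equation $\ddot b+ub=\omega_0^2/b^3$, with $b(0)=1$ and $\dot b(0)=0$. The strategy is frictionless if $b(t_{\mathrm f})=\sqrt{\omega_0/\omega_{\mathrm f}}$ and $\dot b(t_{\mathrm f})=0$ \cite{Chen}. We set
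\begin{equation}
w=\frac{\sqrt{\omega_0}}{b},\qquad \theta=\int_0^t w^2\,dt ,
\end{equation}
and denote derivatives with respect to $\theta$ by primes. Then $w'=-\dot b/\sqrt{\omega_0}$ and $w''=-b^2\ddot b/\omega_0^{3/2}$, so the Ermakov equation becomes
\begin{equation}
w''+w=f,\qquad f=u/w^3 .
\label{binet}
\end{equation}
A frictionless strategy leads from $w_0=\sqrt{\omega_0}$ at $\theta=0$ to $w_{\mathrm f}=\sqrt{\omega_{\mathrm f}}$ at $\theta=\theta_{\mathrm f}$, with $w'=0$ at both ends. Conversely, any positive, continuously differentiable $w$ with these boundary values and piecewise continuous $w''$ defines such a strategy, through $u=fw^3$ and $t=\int_0^\theta d\theta/w^2$.

The same variables simplify the noisy evolution. Direct differentiation shows that
\begin{equation}
Z=\begin{pmatrix}\cos\theta/w&\sin\theta/w\\
-w\sin\theta-w'\cos\theta&\ w\cos\theta-w'\sin\theta\end{pmatrix}
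\end{equation}
is a fundamental matrix of $\ddot z+uz=0$, with $\det Z=1$. We write the covariance matrix as
$\left(\begin{smallmatrix}X&C\\C&P\end{smallmatrix}\right)=ZNZ^T$
and introduce the unit vectors $\bm e=(\cos\theta,\sin\theta)^T$ and $\bm n=(-\sin\theta,\cos\theta)^T$. Since $X=\bm e^TN\bm e/w^2$ and $Z^{-1}(0,1)^T=\bm n/w$, Eqs.~(\ref{moments}) reduce to
\begin{equation}
N'=Df^2\,(\bm e^TN\bm e)\,\bm n\bm n^T,\qquad N(0)=I .
\label{N}
\end{equation}
The matrix $N$ can only increase as a quadratic form. Hence $\bm e^TN\bm e\ge1$, and for every strategy
\begin{equation}
N(\theta_{\mathrm f})\ge I+D\int_0^{\theta_{\mathrm f}}f^2\,\bm n\bm n^T\,d\theta .
\label{Nbound}
\end{equation}
The trace of the integral defines the noise sensitivity
\begin{equation}
J=\int_0^{\theta_{\mathrm f}}(w''+w)^2\,d\theta
=\frac1{\omega_0^2}\int_0^{t_{\mathrm f}}u^2b^4\,dt .
\label{J}
\end{equation}
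In the opposite direction, $\bm e^TN\bm e=\mathrm{tr}N-\bm n^TN\bm n\le\mathrm{tr}N-1$. Integrating the trace of Eq.~(\ref{N}) then gives $\mathrm{tr}N-1\le e^{DJ}$.

For a frictionless strategy $Z(t_{\mathrm f})$ equals $\mathrm{diag}(1/w_{\mathrm f},w_{\mathrm f})$ times a rotation, so that $Q=\mathrm{tr}N/2$. Moreover, $\Pi\ge\det N\ge1+\mathrm{tr}(N-I)$. We conclude that, for every $D$,
\begin{equation}
1+\frac{DJ}2\le Q\le\frac{1+e^{DJ}}2,\qquad 1+DJ\le\Pi\le Q^2 .
\label{sandwich}
\end{equation}
The upper and lower bounds agree to first order in $D$. Thus $J$ fixes both figures of merit for weak noise, and bounds them from below for noise of any strength.

\section{Optimal robustness of the cooling scheme}

We now ask how small $J$ can be. It vanishes while the trap is switched off, but the expanding cloud must eventually be stopped by a noisy force. If $w$ could change sign, a weak resonant $f$ acting over many periods in Eq.~(\ref{binet}) would do this at arbitrarily small cost. Since $w$ is positive, only half a period is available, as we make precise below.

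\subsection{Minimal response to random noise}

Consider a frictionless strategy, and let $\epsilon>0$ be the minimum of $w$. It is related to the largest scale factor by
\[
\nu\equiv\epsilon^2=\omega_0/b_{\max}^2\le\omega_{\mathrm f}.
\]
For $0\le x\le1$ we define $j(x)$ parametrically by
\begin{equation}
j=\frac{2\phi-\sin2\phi}{\phi^2},\qquad \sqrt x=\frac{\sin\phi}{\phi},\qquad 0\le\phi\le\pi ,
\label{j}
\end{equation}
so that $j(0)=2/\pi$ and $j(1)=0$. We first show that
\begin{equation}
J\ge F(\nu)\equiv\omega_0\,j(\nu/\omega_0)+\omega_{\mathrm f}\,j(\nu/\omega_{\mathrm f}),
\label{tradeoff}
\end{equation}
and that exactly one strategy gives equality for each $\nu\in(0,\omega_{\mathrm f}]$.

Let the minimum be attained at $\theta_m$. Then $\theta_m>0$ and $w'(\theta_m)=0$, even if $\theta_m=\theta_{\mathrm f}$. We split $J=J_1+J_2$ into the contributions before and after $\theta_m$. Multiplying Eq.~(\ref{binet}) by $\sin\theta$ and integrating yields
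\begin{equation}
\int_0^af\sin\theta\,d\theta=w_0-w(a)\cos a+w'(a)\sin a .
\label{identity}
\end{equation}
We choose $a=\min(\theta_m,\pi)$. If $a=\theta_m$, the right side is $w_0-\epsilon\cos a$. If $a=\pi$, it is $w_0+w(\pi)\ge w_0+\epsilon$. In both cases
\begin{equation}
\int_0^af\sin\theta\,d\theta\ge w_0-\epsilon\cos a>0 ,
\label{moment}
\end{equation}
and the Cauchy--Schwarz inequality gives
\begin{equation}
J_1\ge B(a)\equiv\frac{2(w_0-\epsilon\cos a)^2}{a-\sin a\cos a}.
\end{equation}
The derivative of this bound is
\[
\frac{dB}{da}=\frac{4\sin a\,(w_0-\epsilon\cos a)(\epsilon a-w_0\sin a)}{(a-\sin a\cos a)^2}.
\]
Since $\sin a/a$ decreases on $(0,\pi]$, $B$ has a unique minimum there, at the point $a=\phi$ where $\sin\phi/\phi=\epsilon/w_0$. Substitution gives $B(\phi)=\omega_0j(\nu/\omega_0)$. The same argument in the variable $\theta_{\mathrm f}-\theta$ gives $J_2\ge\omega_{\mathrm f}j(\nu/\omega_{\mathrm f})$ when $\nu<\omega_{\mathrm f}$, and this inequality is trivial when $\nu=\omega_{\mathrm f}$. Equation (\ref{tradeoff}) follows.

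Equality for $J_1$ requires $\theta_m=\phi$ and $f\propto\sin\theta$, and Eq.~(\ref{identity}) then fixes $f=(2w_0/\phi)\sin\theta$. The resulting arc is
\begin{align}
w(\theta)&=\frac{w_0}{\phi}\,[\sin\theta+(\phi-\theta)\cos\theta],\label{arc}\\
\omega^2(\theta)&=\frac{2\omega_0^2}{\phi^4}\,\sin\theta\,[\sin\theta+(\phi-\theta)\cos\theta]^3 ,
\label{control}
\end{align}
for $0\le\theta\le\phi$. Its slope is $w'=-(w_0/\phi)(\phi-\theta)\sin\theta$, so $w$ falls monotonically from $w_0$ to $\epsilon$ and is at rest at both ends. For $\nu=\omega_{\mathrm f}$ this arc is the whole strategy, since any continuation with $f=0$ would take $w$ below $\epsilon$. For $\nu<\omega_{\mathrm f}$ it is followed by a second arc, obtained by replacing $\omega_0$ with $\omega_{\mathrm f}$, also in the definition of $\phi$, and reversing time. The cloud then overshoots its final size and is recompressed.

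These strategies have $\omega^2\ge0$ throughout, and $\omega$ jumps only at the two ends. The jumps can be removed with an arbitrarily small change of $J$. Indeed, $w$ can be approximated in mean square, together with two derivatives, by smooth positive functions that are constant near the ends.

It remains to minimize over $\nu$. From Eq.~(\ref{j}),
\begin{align*}
dj/d\phi&=4\cos\phi\,(\sin\phi-\phi\cos\phi)/\phi^3,\\
dx/d\phi&=-2\sin\phi\,(\sin\phi-\phi\cos\phi)/\phi^3,
\end{align*}
and therefore
\begin{equation}
dj/dx=-2\cot\phi .
\label{slope}
\end{equation}
As $x$ grows, $\phi$ decreases and so does $dj/dx$. Hence $j$ and $F$ are strictly concave, and on any interval $F$ is smallest at an endpoint. If the apparatus imposes $b\le b_*$, the optimum is thus the better of two explicit strategies, with $\nu=\omega_{\mathrm f}$ and $\nu=\omega_0/b_*^2$. With no such restriction, the infimum of $J$ over all frictionless strategies is
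\begin{equation}
J_{\min}=\min\left\{\omega_0\,j\!\left(\frac{\omega_{\mathrm f}}{\omega_0}\right),\ \frac2\pi(\omega_0+\omega_{\mathrm f})\right\}.
\label{main}
\end{equation}

To compare the two entries, let $\sin\phi/\phi=\sqrt{\omega_{\mathrm f}/\omega_0}$. The first minus the second is $2\omega_0G(\phi)/\pi\phi^2$, where
\[
G(\phi)=\pi(\phi-\sin\phi\cos\phi)-\phi^2-\sin^2\phi .
\]
On $(0,\pi)$ the second derivative $4\cos\phi\,(\pi\sin\phi-\cos\phi)$ has the successive signs $-,+,-$. The first derivative equals $0$, $\pi$, and $-2\pi$ at $\phi=0$, $\pi/2$, and $\pi$, so it has the same sequence of signs. Since $G(0)=G(\pi)=0$, $G$ has a single interior zero, where it turns from negative to positive. This zero is $\phi_c\simeq0.9966$, and it corresponds to the frequency ratio
\begin{equation}
r_c=(\phi_c/\sin\phi_c)^2\simeq1.409 .
\end{equation}

For $\omega_0/\omega_{\mathrm f}\le r_c$ the single arc is the global optimum. For $\omega_0/\omega_{\mathrm f}>r_c$ the infimum is approached by ever larger overshoots and is not attained. In this regime Eq.~(\ref{sandwich}) shows that every frictionless strategy obeys
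\begin{equation}
Q>1+\frac{D(\omega_0+\omega_{\mathrm f})}\pi,\qquad
\Pi>1+\frac{2D(\omega_0+\omega_{\mathrm f})}\pi
\label{floor}
\end{equation}
for all $D>0$, and that neither coefficient can be increased.

\subsection{Sum rule for sinusoidal modulation}

Next we perturb a frictionless strategy by $\xi=\beta\sin\Omega t$, as in Ref.~\cite{COS}. The phase-space flow is now $ZU$, where
\[
\dot U=-\xi\,u\,w^{-2}\,\bm n\bm e^TU,\qquad U(0)=I .
\]
Then $N=UU^T$ and $\det U=1$, so that
\[
Q=1+\tfrac12\left[(U_{11}-U_{22})^2+(U_{12}+U_{21})^2\right].
\]
To first order in $\beta$, the two combinations in parentheses are $\int\xi uw^{-2}\sin2\theta\,dt$ and $-\int\xi uw^{-2}\cos2\theta\,dt$. It follows that $Q=1+\beta^2R(\Omega)+O(\beta^3)$, with
\begin{equation}
R(\Omega)=\frac12\left|\int_0^{t_{\mathrm f}}\frac{u}{w^2}\,e^{2i\theta}\sin\Omega t\,dt\right|^2 .
\end{equation}
For an initial ground state the final state is a squeezed vacuum. The modulus of its overlap with the target is $[2/(1+Q)]^{1/4}=1-\beta^2R/8+O(\beta^3)$, so $R$ also determines the fidelity.

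Parseval's identity for the sine transform gives $\int_0^\infty R\,d\Omega=(\pi/4)\int u^2w^{-4}dt$, that is,
\begin{equation}
\int_0^\infty R(\Omega)\,d\Omega=\frac\pi4J\ge\frac\pi4J_{\min}.
\label{sumrule}
\end{equation}
For $\omega_0/\omega_{\mathrm f}>r_c$ the sharp lower bound is simply $(\omega_0+\omega_{\mathrm f})/2$. Shaping the trajectory may suppress the response at chosen frequencies, but the area under the response curve always exceeds the mean of the two trap frequencies.

\subsection{Cost of a finite cooling time}

Let $\omega_0/\omega_{\mathrm f}>r_c$, and let $J_*(t_{\mathrm f})$ be the infimum of $J$ over frictionless strategies lasting at most $t_{\mathrm f}$. We show that, for large $t_{\mathrm f}$,
\begin{equation}
c_1t_{\mathrm f}^{-3/5}\le J_*(t_{\mathrm f})-J_{\min}\le c_2t_{\mathrm f}^{-3/5}.
\label{rate}
\end{equation}
The positive constants $c_1$ and $c_2$, and those implied by the symbol $\lesssim$ below, depend only on $\omega_0$ and $\omega_{\mathrm f}$.

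By Eq.~(\ref{slope}), $dj/d\sqrt x=-4\cos\phi/\phi$, which tends to $4/\pi$ as $x\to0$. In addition, $F(\epsilon^2)>J_{\min}$ for $0<\epsilon\le w_{\mathrm f}$. Therefore
\begin{equation}
\epsilon\lesssim F(\epsilon^2)-J_{\min}\lesssim\epsilon .
\label{linear}
\end{equation}

For the upper bound we use the strategy with two arcs, taking $\epsilon$ so small that $\phi\ge3\pi/4$ on both. With $s=\phi-\theta$, the first arc has
\[
\frac{dw}{ds}=\frac{w_0}{\phi}\,s\sin(\phi-s)\ge\frac{2w_0s^2}{\pi^2}\qquad(s\le\pi/4).
\]
Integrating up to $s/4$ and using monotonicity gives $w\ge\epsilon+w_0s^3/96\pi^2$ along the whole arc. Its duration $\int ds/w^2$ is then at most a numerical constant times $w_0^{-1/3}\epsilon^{-5/3}$, and likewise for the second arc. We may thus choose $\epsilon$ proportional to $t_{\mathrm f}^{-3/5}$, and Eq.~(\ref{linear}) gives the upper bound.

For the lower bound, take any frictionless strategy and put $\chi=J-J_{\min}>0$. We may assume that $\chi$ is small. Equations (\ref{tradeoff}) and (\ref{linear}) give $\epsilon\lesssim\chi$. Let $f_1=f$ on $[0,\theta_m]$ and $g=(2w_0/\pi)\sin\theta$ on $[0,\pi]$, both extended by zero. Expanding the square and using Eq.~(\ref{moment}),
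\[
\int_0^\infty(f_1-g)^2d\theta\le J_1-\frac{2\omega_0}\pi+\frac{4w_0\epsilon}\pi .
\]
The reversed inequality for the second part shows that $J_2-2\omega_{\mathrm f}/\pi+4w_{\mathrm f}\epsilon/\pi\ge0$. Adding the two, we obtain $\int(f_1-g)^2d\theta\lesssim\chi$.

Now set $\sigma=\chi^{1/3}$. If $\theta_m<\pi$, then $\int_{\theta_m}^\pi g^2d\theta\lesssim\chi$, which forces $\pi-\theta_m\lesssim\sigma$. Whatever the value of $\theta_m$, we therefore have $g\lesssim\sigma$ on the interval $K=[\theta_m-\sigma,\theta_m]$, and hence $\int_Kf^2d\theta\lesssim\chi$. Solving Eq.~(\ref{binet}) backward from $\theta_m$ gives, on $K$,
\begin{align*}
w(\theta)&=\epsilon\cos(\theta_m-\theta)+\int_\theta^{\theta_m}\sin(\vartheta-\theta)f(\vartheta)\,d\vartheta\\
&\lesssim\chi+\sigma^{3/2}\chi^{1/2}\lesssim\chi .
\end{align*}
Consequently $t_{\mathrm f}\ge\int_Kd\theta/w^2\gtrsim\chi^{-5/3}$, which completes the proof of Eq.~(\ref{rate}).

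\subsection{Strategies that are not frictionless}

One might hope to offset the noise by aiming slightly away from the target. This brings no gain at first order: over all strategies and durations,
\begin{equation}
\inf Q=1+\tfrac12DJ_{\min}+O(D^2)
\label{allstrategies}
\end{equation}
as $D\to0$ at fixed $\omega_0$ and $\omega_{\mathrm f}$.

The upper bound follows from Eq.~(\ref{sandwich}). For the lower bound we write $Q=\mathrm{tr}(SN)/2$, where $S=Z^T\mathrm{diag}(\omega_{\mathrm f},1/\omega_{\mathrm f})Z$ is evaluated at $t_{\mathrm f}$. This positive matrix has unit determinant, so its eigenvalues are $e^{\pm d}$ with $d\ge0$. By Eq.~(\ref{Nbound}),
\begin{equation}
Q\ge\cosh d+\tfrac12De^{-d}J .
\label{mismatch}
\end{equation}
Fix a small $d_0>0$, independent of $D$. If $d>d_0$, the first term alone exceeds $1+DJ_{\min}/2$ for small $D$.

Suppose then that $d\le d_0$. At $\theta_{\mathrm f}$ we have
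\[
\cosh d=\frac{w'^2+w^2+\omega_{\mathrm f}^2/w^2}{2\omega_{\mathrm f}},
\]
which implies $|\ln(w^2/\omega_{\mathrm f})|\le d$ and $|w'|/w\le\sinh d$. We continue $w$ by a parabola with $|w''|=w(\theta_{\mathrm f})$, of sign opposite to $w'$, until $w'$ vanishes. This takes a phase of at most $\sinh d$ and adds $O(d)$ to $J$. The result is a frictionless strategy for a final frequency $\omega_{\mathrm f}[1+O(d)]$. Since Eq.~(\ref{main}) is locally Lipschitz in $\omega_{\mathrm f}\in(0,\omega_0)$, we get $e^{-d}J\ge J_{\min}-\kappa d$, with $\kappa$ depending only on the two frequencies. Equation (\ref{mismatch}) now yields
\[
Q-1-\frac{DJ_{\min}}2\ge\frac{d^2-\kappa Dd}2\ge-\frac{\kappa^2D^2}8,
\]
which proves Eq.~(\ref{allstrategies}).

There is also a bound for arbitrary strategies at arbitrary noise strength. Suppose that the momentum variance, and with it the kinetic temperature, is multiplied by a factor $\tau<1$. Then
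\begin{equation}
Q\ge\sqrt\Pi\ge\frac\eta2+\sqrt{1+\eta},\qquad
\eta=\frac{D\omega_0}\pi(1-\sqrt\tau)^2 .
\label{strong}
\end{equation}
To see this, note that $N\ge I$ implies $w^2+w'^2\le P=\tau\omega_0$ at the final time. Equation (\ref{identity}) with $a=\min(\theta_{\mathrm f},\pi)$ therefore gives $\int_0^af\sin\theta\,d\theta\ge w_0(1-\sqrt\tau)$.

Let $M=\sqrt{\det N}\,N^{-1}$, evaluated at $\theta_{\mathrm f}$, have eigenvalues $\lambda\ge1$ and $1/\lambda$, and put $h(\theta)=\bm n^TM\bm n$. In the eigenbasis of $M$, the matrix $\int_0^\pi\bm n\bm n^Th^{-1}d\theta$ is diagonal, and elementary integration gives the entries $\pi/(1+\lambda)$ and $\pi\lambda/(1+\lambda)$. Thus $\int_0^\pi h^{-1}\sin^2\theta\,d\theta\le\pi\lambda/(1+\lambda)$. Equation (\ref{Nbound}) and the Cauchy--Schwarz inequality then give
\begin{align*}
\sqrt{\det N}=\frac{\mathrm{tr}(MN)}2&\ge\frac{\lambda+\lambda^{-1}}2+\frac D2\int_0^af^2h\,d\theta\\
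&\ge\frac{\lambda+\lambda^{-1}}2+\frac\eta2\,(1+\lambda^{-1}).
\end{align*}
The last expression is smallest at $\lambda=\sqrt{1+\eta}$. Since $\Pi\ge\det N$, Eq.~(\ref{strong}) follows.

For deep cooling, $\tau\to0$, this bound reproduces the sharp weak-noise value $1+D\omega_0/\pi$. Its linear growth at strong noise is also of the correct order. If $D\omega_0\ge1$, the initial covariance matrix is at most $D\omega_0\,\mathrm{diag}(D,1/D)$, a multiple of the stationary one for the frequency $1/D$. The linear evolution (\ref{moments}) preserves this ordering, being an average of congruence transformations. We may then apply a nearly optimal frictionless strategy from $1/D$ to $\omega_{\mathrm f}$, for which Eq.~(\ref{sandwich}) gives $Q\le D\omega_0(1+e^{DJ})/2$. As $\omega_{\mathrm f}\to0$ we have $DJ\to2/\pi$, while $\tau\le2Q\omega_{\mathrm f}/\omega_0\to0$ whenever $Q$ stays bounded. In this limit $\inf Q$ therefore lies between $D\omega_0/2\pi$ and $1.45\,D\omega_0$.

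\section{Discussion}

The gain over standard trajectories can be judged with the frequencies of Ref.~\cite{COS}, $\omega_0=2\pi\times250$~Hz and $\omega_{\mathrm f}=\omega_0/100$. The floor is $J_{\min}\simeq0.643\,\omega_0$. The single arc has $\phi\simeq2.852$ and reaches $J\simeq0.768\,\omega_0$, with no overshoot, in a time $\int d\theta/w^2\simeq44$~ms. For constant $\mu=\dot\omega/\omega^2$, the first-order result of Ref.~\cite{TK} reads in our notation
\[
J=(\omega_0-\omega_{\mathrm f})\,\frac{16-\mu^2}{|\mu|(16-3\mu^2)} .
\]
The best frictionless member of that family has $|\mu|\simeq1.18$ and $J\simeq1.04\,\omega_0$, and lasts 53~ms. The single arc is thus both faster and less sensitive.

The gap is wider for the usual polynomial \cite{Chen}, $b=1+(b_{\mathrm f}-1)(10s^3-15s^4+6s^5)$, where now $s=t/t_{\mathrm f}$ and $b_{\mathrm f}=\sqrt{\omega_0/\omega_{\mathrm f}}$. With $\Lambda=\omega_0t_{\mathrm f}$, Eq.~(\ref{J}) becomes
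\[
J/\omega_0=I_1\Lambda-2I_2/\Lambda+I_3/\Lambda^3 ,
\]
where $I_1$, $I_2$, and $I_3$ are the integrals of $b^{-4}$, $(b_s/b)^2$, and $(bb_{ss})^2$ over $0<s<1$. For $b_{\mathrm f}=10$, the estimates $b\le1+90s^3$ and $b_s/b<7.15$ give $I_1>0.133$ and $I_2<16.5$. The symmetry about $s=1/2$ gives $I_3\ge5.5^2\int b_{ss}^2ds>42000$. Hence $J>4.4\,\omega_0$ for every duration, more than five times the value for the single arc. For large $b_{\mathrm f}$ the three integrals scale as $b_{\mathrm f}^{-1/3}$, $b_{\mathrm f}^{1/3}$, and $b_{\mathrm f}^4$. The best $J/\omega_0$ of the polynomial then diverges as $(\omega_0/\omega_{\mathrm f})^{3/8}$, whereas that of the single arc tends to $2/\pi$.

Equations (\ref{control}) and (\ref{allstrategies}) also answer the question of Ref.~\cite{Stefanatos} when the duration is free. Once all nonnegative stiffnesses are available, antitrapping cannot lower the heating at first order in the noise. It may still help at a prescribed short duration, for which we have not found the optimum in closed form. The floor remains valid in that case.

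Our model takes the noise proportional to the net stiffness. In the bichromatic trap considered in Ref.~\cite{COS}, $u=u_+-u_-$ is the difference of two nonnegative contributions. Independent relative noises of intensity $D$ on the two beams replace $Du^2$ in Eqs.~(\ref{moments}) by $D(u_+^2+u_-^2)\ge Du^2$. Equation (\ref{Nbound}) and the lower bounds on $Q$ and $\Pi$ therefore continue to hold.

To conclude, stiffness noise leaves a residual excitation that no choice of trajectory or duration can remove. For all but very mild expansions, its least fractional value at weak noise is $D(\omega_0+\omega_{\mathrm f})/\pi$, and explicit confining trajectories come arbitrarily close to it. The same constant sets the minimal area under the response to sinusoidal modulation. In deep cooling the floor depends only on the initial frequency and the noise intensity, so it translates directly into a stability requirement on the trap.

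\begin{thebibliography}{99}
\bibitem{RMP} D. Gu\'ery-Odelin, A. Ruschhaupt, A. Kiely, E. Torrontegui, S. Mart\'inez-Garaot, and J. G. Muga, Rev. Mod. Phys. \textbf{91}, 045001 (2019).
\bibitem{Chen} X. Chen, A. Ruschhaupt, S. Schmidt, A. del Campo, D. Gu\'ery-Odelin, and J. G. Muga, Phys. Rev. Lett. \textbf{104}, 063002 (2010).
\bibitem{Schaff} J.-F. Schaff, P. Capuzzi, G. Labeyrie, and P. Vignolo, New J. Phys. \textbf{13}, 113017 (2011), arXiv:1105.2119.
\bibitem{Salamon} P. Salamon, K. H. Hoffmann, Y. Rezek, and R. Kosloff, Phys. Chem. Chem. Phys. \textbf{11}, 1027 (2009).
\bibitem{SRL} D. Stefanatos, J. Ruths, and J.-S. Li, Phys. Rev. A \textbf{82}, 063422 (2010).
\bibitem{Cui} Y.-Y. Cui, X. Chen, and J. G. Muga, arXiv:1505.03051.
\bibitem{COS} S. Choi, R. Onofrio, and B. Sundaram, Phys. Rev. A \textbf{86}, 043436 (2012), arXiv:1210.4466.
\bibitem{TK} E. Torrontegui and R. Kosloff, Phys. Rev. E \textbf{88}, 032103 (2013), arXiv:1305.5081.
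\bibitem{Stefanatos} D. Stefanatos, Phys. Rev. E \textbf{90}, 012119 (2014), arXiv:1401.4145.
\bibitem{Levy} A. Levy, A. Kiely, J. G. Muga, R. Kosloff, and E. Torrontegui, New J. Phys. \textbf{20}, 025006 (2018), arXiv:1711.09439.
\bibitem{Whitty} C. Whitty, A. Kiely, and A. Ruschhaupt, arXiv:2207.02288.
\bibitem{Ruschhaupt} A. Ruschhaupt, X. Chen, D. Alonso, and J. G. Muga, New J. Phys. \textbf{14}, 093040 (2012).
\bibitem{Lu} X.-J. Lu, J. G. Muga, X. Chen, U. G. Poschinger, F. Schmidt-Kaler, and A. Ruschhaupt, Phys. Rev. A \textbf{89}, 063414 (2014); X.-J. Lu and J. G. Muga, EPL \textbf{149}, 15001 (2025).
\bibitem{Lewis} H. R. Lewis and W. B. Riesenfeld, J. Math. Phys. \textbf{10}, 1458 (1969).
\bibitem{Eliezer} C. J. Eliezer and A. Gray, SIAM J. Appl. Math. \textbf{30}, 463 (1976).
\end{thebibliography}

\end{document}
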